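\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mpr}[1]{\langle #1\rangle}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\LieO}{\operatorname{O}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
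\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The number of chambers on abelian surfaces]
{The number of chambers for Bridgeland's stabilities on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14F08}

\begin{abstract}
We count the chambers for a primitive Mukai vector of square $2\ell$ on a complex abelian surface, up to Fourier-Mukai transforms. Uniformly in the surface, their number is $O_\epsilon(\ell^{2+\epsilon})$ if the Picard number $\rho$ is 1, and $O(\ell^{\rho(\rho+3)/2}\log\log\ell)$ if $\rho\geq2$. The first bound has the optimal exponent, and the second is optimal up to a constant. For a principally polarized surface with $\rho=1$, we determine the number of isomorphism classes of moduli spaces of stable sheaves in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an abelian surface over $\mathbb C$. We write $\rho$ for the rank of $\NS(X)$, $\Delta$ for the absolute value of its determinant, and $\Lambda$ for the algebraic Mukai lattice. To each $(\beta,\omega)\in\NS(X)_\R\times\Amp(X)_\R$, Bridgeland \cite{Br} attached a stability condition on ${\bf D}(X)$ with the stability function
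$$
Z_{(\beta,\omega)}(x)=\mpr{e^{\beta+\sqrt{-1}\omega},x},\quad x\in\Lambda.
$$
Throughout the paper, $v\in\Lambda$ is primitive and $\mpr{v^2}=2\ell>0$. The walls for $v$ cut the parameter space into chambers. Each chamber $\cC$ has a smooth projective moduli space $M_\cC(v)$ of dimension $2\ell+2$ (\cite{MYY}), and the moduli spaces $M_H(v)$ of Gieseker stable sheaves, for general $H$, are among them.

Let $\Gamma_X\subset\LieO(\Lambda)$ be the group induced by the covariant and contravariant autoequivalences of ${\bf D}(X)$, and let $\Gamma_v$ be the stabilizer of $\pm v$. It permutes the chambers, and chambers in one orbit have isomorphic moduli spaces. We shall study the numbers
\begin{align*}
N(v)&:=\#\{\text{$\Gamma_v$-orbits of chambers for $v$}\},\\
I(v)&:=\#\{\text{isomorphism classes of the varieties $M_\cC(v)$}\}\leq N(v).
\end{align*}

Yanagida and Yoshioka \cite{YY} treated the case where $\NS(X)=\Z H$, $(H^2)=2n$ and $v=1-\ell\varrho_X$. For a group $G_{n,\ell}$ of Fourier-Mukai transforms, whose action includes that of $\Gamma_v$, they proved that the walls form finitely many orbits and that the codimension 0 walls form one orbit. For $n=1$ they classified all $M_H(v)$ with $\ell\leq4$. There is one isomorphism class for $\ell\leq3$, as Mukai had announced, and there are two for $\ell=4$. Later Yoshioka \cite{Y2} identified the chambers with ample cones for arbitrary $X$. In that generality, finiteness is a part of the cone conjecture, proved by Markman and Yoshioka \cite{MY} and by Amerik and Verbitsky \cite{AV}. These finiteness theorems do not estimate $N(v)$. Our main result is a bound which is independent of the surface.

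\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(1)]
Assume that $\rho=1$. For every $\epsilon>0$, the walls and the chambers for $v$ form at most $C_\epsilon\ell^{2+\epsilon}$ orbits of $\Gamma_v$, where $C_\epsilon$ depends only on $\epsilon$. The exponent $2$ cannot be lowered.
\item[(2)]
Assume that $\rho\geq2$. With an absolute constant $C$, we have
$$
N(v)\leq C\,\ell^{\rho(\rho+3)/2}\log\log(\ell+2).
$$
For each $\rho=2,3,4$ and infinitely many $\ell$, this bound is attained up to a constant factor.
\end{enumerate}
Both optimality statements hold for $v=1-\ell\varrho_X$, and for $I(v)$ as well as for $N(v)$.
\end{thm}

We now describe the sections. Section \ref{sect:prelim} collects known results. In section \ref{sect:rho1}, we classify the orbits of walls for $\rho=1$ in terms of binary quadratic forms, for all $n$ and $v$ (Proposition \ref{prop:orbits}), and deduce the bound in (1). The forms which occur are those in the finite set
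$$
\cQ_\ell:=\left\{Q=ax^2+bxy+cy^2\ \left|\
\begin{aligned}
&a,b,c\in\Z_{\geq0},\ a+b+c=\ell,\\
&D_Q:=b^2-4ac>0
\end{aligned}\right.\right\}.
$$
In section \ref{sect:ppas}, we extend the classification of moduli spaces in \cite{YY} to all $\ell$. We set
\begin{align*}
S_\ell&:=\sum_{Q\in\cQ_\ell}m(Q),\qquad
m(Q):=\frac{\#\{(x,y)\in(\Z/D_Q)^2\mid Q(x,y)=1\}}{D_Q},\\
R_\ell&:=\#\{(r,d)\in\Z_{>0}^2\mid r^2+d^2=\ell,\ \gcd(2r,d)=1\}.
\end{align*}

\begin{thm}\label{thm:ppas}
Assume that $\NS(X)=\Z H$, $(H^2)=2$ and $\ell\geq2$. As $v$ runs over all positive and primitive Mukai vectors with $\mpr{v^2}=2\ell$, the varieties $M_H(v)$ form exactly
$$
I_\ell:=\tfrac14S_\ell+\tfrac12R_\ell+\tfrac12\varphi(\sqrt\ell)
$$
isomorphism classes. Here $\varphi$ is Euler's function, and $\varphi(\sqrt\ell):=0$ if $\ell$ is not a square.
\end{thm}

In section \ref{sect:higher}, we assume that $\rho\geq2$. Let $\dv(v)$ be the positive generator of $\mpr{v,\Lambda}$. It divides $2\ell$, and there is no wall if it equals $2\ell$. For an odd prime $p$, let $\overline P_p$ be the quotient of $v^\perp\otimes\F_p$ by its radical, where $v^\perp$ is taken in $\Lambda$. We set
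$$
\kappa(v):=\prod_{p\neq2}\kappa_p,\qquad
\kappa_p:=\begin{cases}
1/2,&\dim\overline P_p\leq1,\\
1+1/p,&\text{$\overline P_p$ is a hyperbolic plane},\\
1-1/p,&\text{$\overline P_p$ is an anisotropic plane},\\
1,&\dim\overline P_p\geq3.
\end{cases}
$$

\begin{thm}\label{thm:order}
There are absolute constants $c_1,c_2>0$ with the following property. If $\rho\geq2$, $\dv(v)\neq2\ell$ and $\Delta\leq c_1\ell^{\rho+2}$, then
$$
I(v)\asymp N(v)\asymp\kappa(v)\,\frac{\ell^{\rho(\rho+3)/2}}{\dv(v)^\rho}
$$
with absolute implied constants. The range of $\Delta$ is optimal up to a constant, since $N(v)=1$ for $\rho\geq2$ and $\Delta\geq c_2\ell^{\rho+2}$.
\end{thm}

Thus the size of $\Delta$ does not enter the order of magnitude in the whole of this range. Section \ref{sect:example} contains numerical values and the examples which prove the optimality in Theorem \ref{thm:main}. Two points are left open. We do not determine the factor $\ell^{o(1)}$ in the best bound for $\rho=1$, and for $c_1<\Delta/\ell^{\rho+2}<c_2$ we only prove the upper bound.

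We close with related works and the origin of our methods. Maciocia and Meachan \cite{MM} counted the walls which meet a fixed vertical line in the principally polarized case. Qin and Sawon \cite{QS} studied the number of walls for certain Hilbert schemes on K3 surfaces, and Yamada \cite{Ya} proved a finiteness theorem for $M_H(v)$ as $H$ varies. The rank 2 lattice of a wall is taken from Bayer and Macr\`i \cite{BM}, and the invariant in Proposition \ref{prop:orbits} is the one by which Gauss classified representations of binary forms by ternary forms. The use of the spectral gap was suggested by the work of Agol, Belolipetsky, Storm and Whyte \cite{ABSW} on reflection groups. Lemma \ref{lem:vol} is a form of Siegel's mass formula (cf.\ \cite{GHS}), and Lemma \ref{lem:nondiv} combines \cite{KM} with an argument of Dani \cite{Da}.

\section{Preliminaries on walls and moduli spaces.}\label{sect:prelim}

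\subsection{Notations.}
The symbols $\ll$, $\asymp$ and $O$ imply absolute constants, unless a subscript shows a dependence. The dual of a lattice $M$ is $M^*$, and $\SO^+$ is the identity component of a real orthogonal group.

We set $\widetilde\Lambda:=H^{2*}(X,\Z)$, with the Mukai pairing
$\mpr{(r,c,a),(r',c',a')}=(c,c')-ra'-r'a$
and its Hodge structure of weight 2. The algebraic part $\Lambda=\Z\oplus\NS(X)\oplus\Z\varrho_X$ has signature $(2,\rho)$, and $|\det\Lambda|=\Delta$. We set $P:=v^\perp\subset\Lambda$ and $V:=P_\R$. Let $L\subset V$ be the orthogonal projection of $\Lambda$. Then $[L:P]=2\ell/\dv(v)$ and
\begin{equation}\label{eq:det}
|\det L|=\frac{\Delta}{2\ell},\qquad|\det P|=\frac{2\ell\Delta}{\dv(v)^2}.
\end{equation}
The positive lines in $V$ form a hyperbolic space $\HH_v$ of dimension $\rho$, which we identify with one sheet of $\mpr{y^2}=1$. Each $y\in\HH_v$ defines a Euclidean norm on $V$ by $|x|_y^2:=2\mpr{x,y}^2-\mpr{x^2}$. The covolume of $L$ for this norm is $|\det L|^{1/2}$.

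\subsection{Walls and hyperplanes.}
As in \cite{YY}, a wall for $v$ is a non-empty set of the form
$$
W_w=\{(\beta,\omega)\mid\R Z_{(\beta,\omega)}(w)=\R Z_{(\beta,\omega)}(v)\},
$$
where $w\in\Lambda\setminus\Q v$ satisfies $\mpr{w^2}\geq0$, $\mpr{(v-w)^2}\geq0$ and $\mpr{w,v-w}>0$. The following description is essentially in \cite{Y2}.

\begin{lem}\label{lem:wall}
There is a fibration $\pi$ of the parameter space over $\HH_v$ with connected fibers, such that the walls are the sets $\pi^{-1}(x^\perp)$, where $w=\alpha v+x\in\Lambda$, $x\in V$ and
\begin{equation}\label{eq:wall}
0<\alpha<1,\qquad0<-\mpr{x^2}\leq2\ell\min(\alpha,1-\alpha)^2.
\end{equation}
\end{lem}

\begin{proof}
The real and imaginary parts of $e^{\beta+\sqrt{-1}\omega}$ span a positive plane $\Pi\subset\Lambda_\R$, and every positive plane occurs once. We set $\pi(\Pi):=\Pi\cap V$. The fiber over $y$ is the connected space of positive lines in $y^\perp\subset\Lambda_\R$. Since $\Pi^\perp$ is negative definite, $Z_{(\beta,\omega)}$ does not vanish on $v$ or $w$. Hence $\Pi\in W_w$ if and only if $\pi(\Pi)\perp x$, and such a $\Pi$ exists if and only if $\mpr{x^2}<0$. In that case, the first two conditions on $w$ say that $-\mpr{x^2}\leq2\ell\min(\alpha^2,(1-\alpha)^2)$. Then $\mpr{w,v-w}=2\ell\alpha(1-\alpha)-\mpr{x^2}$ is positive exactly for $0<\alpha<1$.
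\end{proof}

From now on, walls are hyperplanes and chambers are convex open sets in $\HH_v$. We call $x$ in \eqref{eq:wall} a \emph{wall vector}. If $x^\perp$ has distance $s$ from $y$, then
\begin{equation}\label{eq:norm}
|x|_y^2=-\mpr{x^2}\cosh2s\leq\tfrac\ell2\cosh2s.
\end{equation}
In particular, the walls are locally finite.

\subsection{Fourier-Mukai transforms.}
We shall use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(1)]
Every Hodge isometry of $\widetilde\Lambda$ which lies in $\SO^+(\widetilde\Lambda_\R)$ is induced by an autoequivalence.
\item[(2)]
If $g\in\Gamma_X$, then $M_\cC(v)\cong M_{g\cC}(\pm gv)$
{\rm(\cite[Prop.~10.3]{Br}, \cite{YY})}.
\item[(3)]
Let $v$ be positive and $H$ general. Then $M_H(v)=M_\cC(v)$, where $\cC$ contains $\pi(\beta,tH)$ for a suitable $\beta$ and all large $t$. If $\ell\geq3$, the Albanese fiber $K_H(v)$ is irreducible symplectic, and Mukai's homomorphism $\theta$ is a Hodge isometry from the orthogonal complement of $v$ in $\widetilde\Lambda$ onto $H^2(K_H(v),\Z)$. It identifies $\cC$ with the projectivized ample cone
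{\rm(\cite{Y1}, \cite{MYY}, \cite{Y2})}.
\item[(4)]
For $\ell\geq3$, the isometry induced through $\theta$ by an isomorphism $K_H(v)\cong K_{H'}(v')$ extends to $\widetilde\Lambda$
{\rm(\cite[sect.~4]{Wi}, based on \cite{Mon})}.
\end{enumerate}
\end{thm}

Statement (1) is the surface case of \cite[sect.~4.3]{GLO}, where the image of the autoequivalences is shown to consist of the integral points of $\operatorname{Spin}(H^1(X\times\widehat X))$ which preserve the complex structure. Indeed, by triality (\cite[sect.~4]{Mar}) an isometry as in (1) lifts to an integral point of this spin group. The lift commutes with the Hodge circle, because the half-spin representation has finite kernel.

Let $\Gamma_0$ be the group of isometries of $P$ which lie in $\SO^+(V)$ and act trivially on $P^*/P$. They extend to $\widetilde\Lambda$ by the identity on the orthogonal complement of $P$. Hence $\Gamma_0\subset\Gamma_v$ by (1). In the same way,
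\begin{equation}\label{eq:stable}
\{g\in\LieO(\Lambda)\cap\SO^+(\Lambda_\R)\mid\text{$g$ is trivial on $\Lambda^*/\Lambda$}\}\subset\Gamma_X.
\end{equation}

\begin{lem}\label{lem:gieseker}
Every pair $(v,\cC)$ is $\Gamma_X$-equivalent to a pair as in Theorem \ref{thm:known} (3).
\end{lem}

\begin{proof}
The isotropic lines $\R z\subset\Lambda_\R$ with $\mpr{z,v}\neq0$ and $z^\perp\cap\cC\neq\emptyset$ form a non-empty open subset of the quadric of isotropic lines. By \eqref{eq:stable}, $\Gamma_X$ is a lattice in $\LieO(\Lambda_\R)$, so its orbits in this quadric are dense (\cite[Lem.~8.5]{Mos}). Thus we may assume that $\rk v>0$ and that $\cC$ meets $\varrho_X^\perp$. Then $\cC$ contains the line spanned by $(0,(\rk v)H,(c_1(v),H))$ for a general ample divisor $H$ in some open cone. This line is the limit of $\pi(\beta,tH)$ as $t\to\infty$.
\end{proof}

\begin{prop}\label{prop:torelli}
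Assume that $\ell\geq3$. If $M_\cC(v)\cong M_{\cC'}(v')$, then a Hodge isometry of $\widetilde\Lambda$ sends $(\pm v,\cC)$ to $(\pm v',\cC')$. The number of $\Gamma_0$-orbits of chambers for $v$ is $O(I(v))$.
\end{prop}

\begin{proof}
An isomorphism preserves the Albanese fibers and their ample cones. So the first claim follows from Lemma \ref{lem:gieseker} and Theorem \ref{thm:known}. The Hodge isometries of the transcendental lattice form a finite group of integral matrices of size at most 5, hence a group of bounded order. Therefore $\Gamma_0$ has bounded index in the group of Hodge isometries of $\widetilde\Lambda$ preserving $\pm v$. This gives the second claim.
\end{proof}

\section{The orbits of walls for an abelian surface with $\NS(X)=\Z H$.}\label{sect:rho1}

In this section, $\NS(X)=\Z H$ and $(H^2)=2n$. Thus $\HH_v$ is a line, and a wall is a point. We fix $\ell$ and let $v$ vary.

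\subsection{Basic decompositions.}

\begin{defn}
A \emph{basic decomposition} of $v$ is an ordered basis $(v_1,v_2)$ of a primitive sublattice of $\Lambda$, such that $v=v_1+v_2$ and the form $Q(x,y):=\mpr{(xv_1+yv_2)^2}/2$ belongs to $\cQ_\ell$.
\end{defn}

For a rational point $\R h\in\HH_v$, the lattice $\cH:=h^\perp\subset\Lambda$ has signature $(1,1)$ and contains $v$. We can choose a basis $(v,w)$ of $\cH$ with $0\leq\mpr{v,w}\leq\ell$.

\begin{lem}\label{lem:basic}
The point $\R h$ is a wall if and only if $\cH$ is spanned by a basic decomposition of $v$, and this holds if and only if $\mpr{w^2}\geq0$. The decomposition is unique up to the order.
\end{lem}

\begin{proof}
Let $\cH^+\subset\cH_\R$ be the closed positive cone containing $v$. By \eqref{eq:wall}, $\R h$ is a wall if and only if the parallelogram $\cH^+\cap(v-\cH^+)$ contains a lattice point outside $\R v$. Choose such a point $v_1$ nearest to $\R v$. Since $v$ is primitive, the triangle with vertices $0,v,v_1$ contains no other lattice point. Hence $(v,v_1)$ is a basis of $\cH$, and $(v_1,v-v_1)$ is a basic decomposition. Conversely, a basic decomposition defines a wall. Its first member lies in $\pm w+\Z v$ and has $0<\alpha<1$, so it is $w$ or $v-w$. Finally $\mpr{(v-w)^2}\geq\mpr{w^2}$, so $w$ lies in the parallelogram exactly when $\mpr{w^2}\geq0$.
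\end{proof}

For $Q\in\cQ_\ell$, let $\cH_Q$ be $\Z^2$ with $\mpr{x^2}=2Q(x)$. The group $A_Q:=\cH_Q^*/\cH_Q$ has order $D_Q$. We set
$$
\Xi_n(Q):=\{\xi\in A_Q\mid\mpr{\xi^2}/2\equiv-n/D_Q\bmod\Z\}.
$$
For $\xi\in\Xi_n(Q)$, let $\Lambda_\xi$ be generated by $\cH_Q$ and $\widetilde\xi+h$, where $\widetilde\xi\in\cH_Q^*$ lifts $\xi$, $h\perp\cH_Q$ and $\mpr{h^2}=2n/D_Q$. It is an even lattice of signature $(2,1)$ and determinant $-2n$. By \cite[Cor.~1.13.3]{N}, $\Lambda_\xi\cong\Lambda$ if and only if their discriminant forms are isomorphic. For $n=1$ this always holds, since a discriminant form of order 2 is determined by the signature.

\begin{prop}\label{prop:orbits}
The $\SO(\Lambda)$-orbits of basic decompositions of all primitive vectors of square $2\ell$ correspond bijectively to the pairs $(Q,\xi)$ with $Q\in\cQ_\ell$, $\xi\in\Xi_n(Q)$ and $\Lambda_\xi\cong\Lambda$. If $n=1$, their number is $S_\ell$.
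\end{prop}

\begin{proof}
Fix an orientation of $\Lambda$, and complete $(v_1,v_2)$ to a positive basis $(v_1,v_2,v_3)$. The vector $v_3$ is unique modulo $\Z v_1+\Z v_2=\cH_Q$. Write $v_3=\widetilde\xi+h$ with $\widetilde\xi\in\cH_Q^*$ and $h\perp\cH_Q$. Comparing determinants, we get $\mpr{h^2}=2n/D_Q$. Since $\mpr{v_3^2}$ is even, the class $\xi$ lies in $\Xi_n(Q)$, and $\Lambda=\Lambda_\xi$.

Two decompositions with the same $(Q,\xi)$ extend to positive bases with the same Gram matrix, so they lie in one orbit. Conversely, an isometry $\Lambda_\xi\to\Lambda$ or its negative preserves the orientations, and yields a basic decomposition with the invariants $(Q,\xi)$.

If $\widetilde\xi$ takes the values $x,y$ on the basis of $\cH_Q$, then $\mpr{\widetilde\xi^2}/2=-Q(y,-x)/D_Q$. The resulting map $(\Z/D_Q)^2\to A_Q$ has fibers of size $D_Q$. Hence $\#\Xi_1(Q)=m(Q)$.
\end{proof}

\begin{rem}
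The codimension 0 walls have $Q=xy+(\ell-1)y^2$, up to the order. Here $A_Q=0$, in agreement with the single orbit found in \cite{YY}.
\end{rem}

\subsection{A bound independent of the degree.}

\begin{lem}\label{lem:sum}
We have $\sum_{Q\in\cQ_\ell}\#\Xi_n(Q)\ll_\epsilon\ell^{2+\epsilon}$ for all $n$.
\end{lem}

\begin{proof}
Let $A$ be the $p$-part of $A_Q$, of order $p^i$. It is generated by two elements, and $q(\xi):=\mpr{\xi^2}/2$ takes values in $p^{-i}\Z/\Z$ on $A$. If $i=1$, every fiber of $q$ has at most two elements. In general, the non-degeneracy of the pairing gives
$$
\Bigl|\sum_{\xi\in A}e^{2\pi\sqrt{-1}jq(\xi)}\Bigr|^2
\leq\#A\cdot\#\{\xi\in A\mid j\xi=0\}\leq p^i\gcd(j,p^i)^2.
$$
Averaging over $j\bmod p^i$, we see that every fiber has at most $(i+1)p^{i/2}$ elements. Thus $\#\Xi_n(Q)\leq f(D_Q)$, where $f$ is the multiplicative function with $f(p)=2$ and $f(p^i)=(i+1)p^{i/2}$ for $i\geq2$.

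The form $Q$ is determined by $D=D_Q$ and $k=2a+b$, since $D=k^2-4\ell a$. We have $D\leq\ell^2$ and $0<k<2\ell$. For a given $D$, the congruence $k^2\equiv D\pmod{4\ell}$ has $O_\epsilon(\ell^\epsilon\gcd(D,4\ell)^{1/2})$ solutions. Hence our sum is
$$
\ll_\epsilon\ell^\epsilon\sum_{D\leq\ell^2}f(D)\gcd(D,4\ell)^{1/2}
\leq\ell^{2+3\epsilon}\prod_p\sum_{i\geq0}\frac{f(p^i)\gcd(p^i,4\ell)^{1/2}}{p^{i(1+\epsilon)}}.
$$
The factor at $p$ is $1+O(p^{-1-\epsilon})$ for $p\nmid2\ell$, and $O_\epsilon(1)$ for $p\mid2\ell$. So the product is $O_\epsilon(\ell^\epsilon)$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thm:main} (1)]
Let $\LieO_v$ be the stabilizer of $\pm v$ in $\LieO(\Lambda)$. By Lemma \ref{lem:basic}, Proposition \ref{prop:orbits} and Lemma \ref{lem:sum}, it has $O_\epsilon(\ell^{2+\epsilon})$ orbits of walls. Every isometry of the cyclic group $\Lambda^*/\Lambda$ has square 1. So $\Gamma_v$ contains all squares in $\LieO_v$, by \eqref{eq:stable}. On the line $\HH_v$, the group $\LieO_v$ acts through a discrete group, which is generated by at most two elements. Hence the image of $\Gamma_v$ has index at most 4 in it. This proves the bound for walls. If there is a wall, every chamber is adjacent to one, and the bound for chambers follows.
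\end{proof}

\section{The moduli spaces on a principally polarized abelian surface.}\label{sect:ppas}

Assume that $\NS(X)=\Z H$, $(H^2)=2$ and $\ell\geq2$. We identify $(r,dH,a)$ with the form $rx^2+2dxy+ay^2$. Then $\LieO(\Lambda)$ is generated by $-1$ and the substitutions in $\GL(2,\Z)$. It equals $\Gamma_X$, since $\Gamma_X$ contains the shift, the dual and the group \eqref{eq:stable}.

Let $s_z$ be the reflection in a primitive non-isotropic vector $z=(r,dH,a)$. It is integral if and only if $\mpr{z^2}/2$ divides $\dv(z)\in\{1,2\}$. If $\dv(z)=2$, then $r,a$ are even and $\mpr{z^2}/2$ is odd. Therefore
\begin{equation}\label{eq:refl}
s_z\in\LieO(\Lambda)\iff\mpr{z^2}=\pm2.
\end{equation}

\begin{lem}\label{lem:ends}
If $\ell$ is not a square, every chamber is a bounded interval. If $\ell$ is a square, then $\LieO(P)$ and the set of walls for $v$ are finite, and both ends of $\HH_v$ are rational.
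\end{lem}

\begin{proof}
If $\ell$ is not a square, by reduction theory we may assume that $v=(r,dH,a)$ with $r>0>a$. Then $r\leq\ell$, so $-\varrho_X$ satisfies \eqref{eq:wall}. Moreover $\Gamma_0$ contains a non-trivial translation of $\HH_v$, by Pell's equation. If $\ell$ is a square, the form on $L$ is a product of two rational linear forms. So only finitely many $x\in L$ have a non-zero square in a given bounded range.
\end{proof}

\begin{prop}\label{prop:count}
The pairs $(\pm v,\cC)$ with $\mpr{v^2}=2\ell$ form $I_\ell$ orbits of $\LieO(\Lambda)$.
\end{prop}

\begin{proof}
We may use $\SO(\Lambda)$, since $-1$ acts trivially on the pairs. A \emph{flag} is a pair together with one of the two ends of $\cC$. An orbit of pairs is \emph{symmetric} if the stabilizer of a pair in it exchanges the ends. Twice the number of orbits of pairs is the number of orbits of flags plus the number of symmetric orbits.

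(i) \emph{Ends which are walls.}
For a basic decomposition $(v_1,v_2)$, choose $h\perp v_1,v_2$ such that $(v_1,v_2,h)$ is positively oriented, and let $x$ be the projection of $v_1$ to $V$. We select the side of the wall $\R h$ which contains $\R(h+tx)$ for small $t>0$. Then $(v_2,v_1)$ selects the same side, while $(-v_1,-v_2)$ and $(-v_2,-v_1)$ select the other. By Lemma \ref{lem:basic}, we get an equivariant two-to-one map from the basic decompositions onto these flags. An element of $\SO(\Lambda)$ exchanging $v_1$ and $v_2$ would be $-s_v$, contrary to \eqref{eq:refl}. So there are $S_\ell/2$ orbits, by Proposition \ref{prop:orbits}.

(ii) \emph{Ends at infinity.}
By Lemma \ref{lem:ends}, they occur only for $\ell=k^2$, and then they correspond to the rational isotropic lines in $v^\perp$. We move such a line to $\Q\varrho_X$. Then $\pm v=(0,kH,a)$ with $\gcd(a,k)=1$, and the stabilizer of the line replaces $a$ by the elements of $\pm a+2k\Z$. Since $k\geq2$, there are $\varphi(k)$ orbits.

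(iii) \emph{Symmetric orbits.}
Suppose that $g\in\SO(\Lambda)$ preserves $\pm v$ and reverses $\cC$. It fixes a rational point $\R h\in\cC$. This point is independent of $g$, because no non-trivial translation preserves $\cC$ (Lemma \ref{lem:ends}). We take $h$ primitive, and a primitive $u\perp v,h$. Then $g=-s_h$ or $g=-s_u$.

If $g=-s_h$, then $\mpr{h^2}=2$, so $h^\perp$ has determinant $-D$ with $D=1$ or $4$. For $w$ as in Lemma \ref{lem:basic}, we have $\mpr{v,w}^2=D+2\ell\mpr{w^2}$. As $\ell\geq2$, this forces $\mpr{w^2}\geq0$. Thus $\R h$ is a wall, which is absurd.

Hence $g=-s_u$ and $\mpr{u^2}=-2$. So the symmetric orbits correspond to the orbits of orthogonal pairs $(\pm v,\pm u)$ with $\mpr{u^2}=-2$, such that $u^\perp\in\HH_v$ is not a wall. The form $u$ is definite of discriminant $-4$, so we may assume that $u=(1,0,1)$. Then $v=(r,dH,-r)$ with $r^2+d^2=\ell$ and $\gcd(r,d)=1$. The stabilizer of $\pm u$ in $\LieO(\Lambda)$ changes the signs of $r$ and $d$ independently. It cannot exchange them, as $(1,0,-1)$ and $(0,H,0)$ have different divisibilities. In Lemma \ref{lem:basic} we can take $w=u$ if $d$ is odd, and $w=(v+u)/2$ if $d$ is even. Then $\mpr{w^2}=-2$ or $(\ell-1)/2$ respectively. So $u^\perp$ is a wall exactly for even $d$, and there are $R_\ell$ symmetric orbits.

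The three contributions add up to $2I_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ppas}]
By Theorem \ref{thm:known} (2), (3) and Lemma \ref{lem:gieseker}, the map $(\pm v,\cC)\mapsto M_\cC(v)$ sends the orbits in Proposition \ref{prop:count} onto the isomorphism classes in question. It is injective for $\ell\geq3$ by Proposition \ref{prop:torelli}, and for $\ell=2$ because $I_2=1$ (section \ref{sect:example}).
\end{proof}

\section{The orbits of chambers for an abelian surface with $\rho\geq2$.}\label{sect:higher}

From now on $2\leq\rho\leq4$. Let $\Gamma\subset\Gamma_0$ be the kernel of the action on $P/3P$. It has bounded index, and no root of unity other than 1 is an eigenvalue of one of its elements. Thus $Y:=\Gamma\backslash\HH_v$ is a hyperbolic manifold of finite volume. Let $N_\Gamma$ be the number of $\Gamma$-orbits of chambers. By Proposition \ref{prop:torelli},
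\begin{equation}\label{eq:compare}
I(v)\leq N(v)\leq N_\Gamma,\qquad\text{and}\qquad N_\Gamma\ll I(v)\ \text{ if }\ell\geq3.
\end{equation}
We set $\delta:=\Delta/(2\ell)^{\rho+2}$. We shall compare $N_\Gamma$ with $\vol(Y)\delta^{-\rho/2}$.

\subsection{The volume.}

\begin{lem}\label{lem:vol}
We have $\vol(Y)\asymp\kappa(v)|\det P|^{\rho/2}$. Hence, by \eqref{eq:det},
$$
\vol(Y)\,\delta^{-\rho/2}\asymp\kappa(v)\,\ell^{\rho(\rho+3)/2}\dv(v)^{-\rho}.
$$
\end{lem}

\begin{proof}
Let $J$ be a Gram matrix of $P$. For a square matrix $A$ of size $\rho+1$, let $F_A$ be the quadratic form $z\mapsto{}^tzAz+\frac12\,{}^t(Az)J(Az)$. Its coefficients are integral polynomials in $A$, since $P$ is even. Let $\cG$ be the scheme over $\Z$ defined by $F_A=0$. For the associative law $A*A':=A+A'+AJA'$, we have
$$
F_{A*A'}(z)=F_{A'}(z)+F_A(z+JA'z).
$$
If $F_A=0$, then ${}^tA*A=0$, so $1+JA$ is invertible and $F_{{}^tA}=0$. Thus $\cG$ is a group scheme. The differential of $F$ at $A\in\cG$ sends $B$ to the form $z\mapsto{}^t(z+JAz)Bz$, and so is surjective. Hence $\cG$ is smooth over $\Z$, and its Lie algebra is the lattice $\wedge^2P$ of alternating matrices. The map $A\mapsto1+AJ$ identifies $\cG_\Q$ with $\LieO(P_\Q)$. It identifies $\cG(\Z_p)$ with the group of isometries of $P\otimes\Z_p$ which are trivial on the discriminant group.

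Take an invariant top form which generates $\det(\wedge^2P)^*$. The associated measure of $\cG(\Z_p)$ is $\#\cG(\F_p)/p^{\rho(\rho+1)/2}$ (\cite[Thm.~2.2.5]{We}). Since $\wedge^2P$ has covolume $|\det P|^{\rho/2}$, the measure at the real place is $|\det P|^{-\rho/2}$ times a fixed Haar measure of $\SO(1,\rho)$.

Let $K_p\subset\cG(\Z_p)$ be the subgroup of determinant 1. Clearly $\vol(K_2)\asymp1$. For odd $p$, take a basis with $J\equiv\operatorname{diag}(J_1,0)\pmod p$, where $J_1$ is invertible of size $s=\dim\overline P_p$. In blocks, the equations of $\cG(\F_p)$ say the following: $1+A_{11}J_1\in\LieO(\overline P_p)$, the block $A_{12}$ is arbitrary, $A_{21}$ is determined by these, and $A_{22}$ is determined up to an alternating matrix. So $\cG(\Z_p)$ maps onto $\LieO(\overline P_p)$ with a pro-$p$ kernel, and
$$
\vol(K_p)=\#\SO(\overline P_p)/p^{s(s-1)/2}.
$$
This is $1-1/p$ for a hyperbolic plane, $1+1/p$ for an anisotropic plane, and $1+O(p^{-2})$ otherwise. The pro-$p$ kernel has trivial spinor norm. Hence $K_p$ has the same spinor norms as the rotation group of a unimodular $\Z_p$-lattice of rank $s$. Modulo squares, these are all units if $s\geq2$, and trivial if $s\leq1$.

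Let $\mathbf G:=\SO(P_\Q)$. By strong approximation for the spin group (\cite[Thm.~7.12]{PR}), $\mathbf G(\Q)\SO^+(V)\prod_pK_p$ is a normal subgroup of $\mathbf G(\mathbb A)$. The quotient is $\mathbb A^\times/\Q^\times\mathbb A^{\times2}$ modulo the spinor norms of $\prod_pK_p$. Its order is therefore $h\asymp2^{\#\{p\neq2\,\mid\,\dim\overline P_p\leq1\}}$. The Tamagawa number of $\mathbf G$ is 2 (\cite{We}), so
$$
\vol(\Gamma_0\backslash\SO^+(V))\prod_p\vol(K_p)=2/h.
$$
Substituting the values above, we get the claim.
\end{proof}

\subsection{Chambers without crowded points.}

\begin{defn}
A point $y\in\HH_v$ is \emph{crowded} if the wall vectors of the walls at distance at most 18 from $y$ span $V$.
\end{defn}

The group $\Gamma$ is a congruence subgroup. By \cite{Vi} for $\rho=2$ and \cite[Cor.~1.3]{BS} for $\rho\geq3$ (see \cite[sect.~4, 5]{ABSW}), every bounded Lipschitz function $f$ on $Y$ with mean zero satisfies
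\begin{equation}\label{eq:gap}
\int_Y|\nabla f|^2\geq\frac3{16}\int_Yf^2.
\end{equation}

\begin{prop}\label{prop:wide}
The chambers which contain no crowded point form at most one $\Gamma$-orbit.
\end{prop}

\begin{proof}
We may assume that there is a wall. Let $u(y)$ be the distance from $y$ to the union of the walls. Let $\cC$ be a chamber without crowded points. We write each wall as $x^\perp$, where $\mpr{x^2}=-1$ and $\mpr{x,\cdot}>0$ on $\cC$.

Let $y\in\cC$, and call a wall \emph{near} if its distance $s$ from $y$ is at most 18. We have $x=y\sinh s+e\cosh s$, where $e$ is the unit tangent vector at $y$ pointing to the wall. There is $z\in V\setminus\{0\}$ orthogonal to all near $x$. Replacing $z$ by $-z$ if necessary, we write $z=z_0y+z'$ with $z_0\leq0$ and $z'\perp y$. If a near wall exists, then $z'\neq0$ and $\mpr{x,z'}\geq0$ for all near $x$. So in any case there is a unit tangent vector $\xi_0$ which makes an angle at least $\pi/2$ with $e$ for every near wall.

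For a unit tangent vector $\xi$, we set $y_\xi:=y\cosh10+\xi\sinh10$. Then
$$
\mpr{x,y_\xi}=\cosh10\,\sinh s-\sinh10\,\cosh s\,\cos\angle(e,\xi).
$$
This exceeds $\sinh8$ if the wall is not near. Taking $\xi=\xi_0$, we get $y_{\xi_0}\in\cC$ and
$$
\sinh u(y_{\xi_0})\geq\min\{\cosh10\,\sinh u(y),\ \sinh8\}.
$$
By iteration, $\cC$ contains a point with $u\geq8$. Next assume that $u(y)\geq2$ and $\angle(\xi,\xi_0)\leq\pi/3$. For a near wall, $\angle(e,\xi)\geq\pi/6$, and so
$$
\mpr{x,y_\xi}\geq\sinh10\,\bigl(\sinh s-\tfrac{\sqrt3}2\cosh s\bigr)\geq\tfrac13\sinh10>\sinh8.
$$
Thus $y_\xi\in\cC$ and $u(y_\xi)\geq8$. For $\rho=2,3,4$, these $\xi$ fill the proportions $\frac13$, $\frac14$, $\frac13-\frac{\sqrt3}{4\pi}$ of the unit sphere, each greater than $\frac16$.

Let $\Omega\subset Y$ be the image of $\cC$, and $\Omega_s:=\{y\in\Omega\mid u(y)\geq s\}$. The geodesic flow preserves the Liouville measure, so we have shown that
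$$
\vol(\Omega_8)\geq\tfrac16\vol(\Omega_2)>0.
$$
We set $f:=\min\{6,\max\{0,u-2\}\}$ on $\Omega$, and $f:=0$ elsewhere. It is a 1-Lipschitz function, and
$$
\int_Y|\nabla f|^2\leq\vol(\Omega_2\setminus\Omega_8)\leq5\vol(\Omega_8)\leq\frac5{36}\int_Yf^2.
$$
Two different orbits would give two such functions with disjoint supports. A non-zero linear combination of them has mean zero and satisfies the same inequality. Since $5/36<3/16$, this contradicts \eqref{eq:gap}.
\end{proof}

\subsection{The upper bound.}

\begin{lem}\label{lem:crowded}
Assume that $y$ is a crowded point.
\begin{enumerate}
\item[(1)] We have $\delta\ll1$, and $|x|_y\gg\sqrt{\delta\ell}$ for all $x\in L\setminus\{0\}$.
\item[(2)] The ball $B(y,18)$ meets $O(\delta^{-1/2})$ walls and $O(\delta^{-\rho/2})$ chambers.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:norm}, there are independent vectors $x_0,\dots,x_\rho\in L$ with $|x_j|_y\ll\sqrt\ell$. The covolume of $L$ is $\sqrt\delta\,(2\ell)^{(\rho+1)/2}$. Any $x\neq0$ is independent of some $\rho$ of the $x_j$, so (1) follows from Hadamard's inequality. The Voronoi cell of $L$ has diameter $O(\sqrt\ell)$. Comparing volumes, we see that $L$ has $O(\delta^{-1/2})$ vectors of norm $O(\sqrt\ell)$. By \eqref{eq:norm}, this bounds the number of walls. Finally, $k$ hyperplanes cut a convex subset of $\R^\rho$ into at most $(k+1)^\rho$ pieces. We apply this in the Klein model.
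\end{proof}

Crowded points may lie in the cusps of $Y$, and we need to control how deep they lie. An element of $\Gamma$ with translation length $l$ has the eigenvalues $e^{\pm l}$, and its other eigenvalues have modulus 1. For $l\leq1$ there are only finitely many possible characteristic polynomials. So the positive values of $l$ have an absolute positive lower bound. If $l=0$, the element is unipotent by Kronecker's theorem.

We fix an absolute constant $\mu\in(0,1)$ smaller than this lower bound and than the Margulis constant. A point is \emph{thin} if some $\gamma\in\Gamma\setminus\{1\}$ moves it by less than $\mu$, and \emph{thick} otherwise. By Margulis' lemma, the thin points form a disjoint union of open horoballs. In each of them, the elements $\gamma$ in question are unipotent and fix the center. The \emph{depth} of a thin point is its distance from the boundary of its horoball.

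\begin{lem}\label{lem:cusp}
There are $O((1+|\log\delta|)\vol(Y))$ pairs $(U,B)$, with $U$ one of these horoballs and $B$ a ball of radius $2$, such that every thin crowded point has a $\Gamma$-translate in some $U\cap B$.
\end{lem}

\begin{proof}
Let $y$ be a crowded point of depth $T$. The shortest translation $\gamma\neq1$ fixing the center of its horoball satisfies $\|\gamma-1\|\ll e^{-T}$, in the operator norm for $|\cdot|_y$. With $x_j$ as in the previous proof, some $(\gamma-1)x_j$ is a non-zero vector of $L$. Lemma \ref{lem:crowded} (1) gives $e^{-T}\gg\sqrt\delta$. So $T\leq T_0$ for an integer $T_0\ll1+|\log\delta|$.

A maximal $\mu$-separated set in the thick part of $Y$ has $O(\vol(Y))$ points. We lift them to $p_i\in\HH_v$. The balls $B(p_i,1)$ cover the thick points up to $\Gamma$. Each of them meets $O(1)$ of the horoballs, since these contain disjoint unit balls inside $B(p_i,3)$. For each such horoball $U$, we take the balls of radius 2 whose centers lie on the ray from $p_i$ to the center of $U$, at the distances $0,1,\dots,T_0$.

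A thin point lies on a ray from a boundary point of its horoball to the center. That boundary point is thick, so after a translation it lies in some $B(p_i,1)$. The distance between asymptotic rays does not increase, and the claim follows.
\end{proof}

\begin{prop}\label{prop:upper}
We have $N_\Gamma\leq1+O(\vol(Y)\delta^{-\rho/2})$. If $\delta$ exceeds an absolute constant, then $N_\Gamma=1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:wide}, it suffices to count the orbits of chambers with a crowded point. By Lemma \ref{lem:crowded} (1), there are none unless $\delta\ll1$, which we now assume. We choose representatives $\cC_i$ and crowded points $y_i\in\cC_i$.

(i) Consider the indices $i$ such that no $\gamma\in\Gamma\setminus\{1\}$ with $\gamma\cC_i=\cC_i$ moves $y_i$ by less than $\mu$. Let $F(y)$ be the number of pairs $(i,\gamma)$, with such an $i$ and $\gamma\in\Gamma$, for which $\gamma y_i$ has distance less than $\mu/2$ from $y$. For a fixed $y$, different pairs give different chambers $\gamma\cC_i$. All of these meet a unit ball around a crowded point, so $F\ll\delta^{-\rho/2}$ by Lemma \ref{lem:crowded} (2). On the other hand, $\int_YF$ is the number of these indices times the volume of a ball of radius $\mu/2$. So there are $O(\vol(Y)\delta^{-\rho/2})$ of them.

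(ii) For the other indices, $y_i$ is thin, and we may assume that $y_i\in U\cap B$ for a pair in Lemma \ref{lem:cusp}. Let $\zeta$ be the center of $U$. A unipotent element $\gamma\neq1$ fixing $\zeta$ preserves $\cC_i$. Hence $\zeta=\lim\gamma^ky_i$ lies in the closure of $\cC_i$. It follows that two such chambers with the same $(U,B)$ are separated by a wall which passes through $\zeta$ and meets $B$. There are $O(\delta^{-1/2})$ such walls. In the half-space model with $\zeta=\infty$, they are vertical over affine hyperplanes of $\R^{\rho-1}$. So each pair $(U,B)$ occurs for $O(\delta^{-(\rho-1)/2})$ indices. The total is
$$
\ll(1+|\log\delta|)\vol(Y)\delta^{-(\rho-1)/2}\ll\vol(Y)\delta^{-\rho/2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thm:main} (2)]
By Proposition \ref{prop:upper}, we may assume that $\delta\ll1$. Then $|\det P|\ll\ell^{\rho+3}$ by \eqref{eq:det}. Hence
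$$
\kappa(v)\leq\prod_{p\mid\det P}(1+1/p)\ll\log\log(\ell+2).
$$
We conclude by \eqref{eq:compare}, Proposition \ref{prop:upper} and Lemma \ref{lem:vol}.
\end{proof}

\subsection{The lower bound.}
We set $G:=\SO^+(V)$ and $\widehat v:=v/\sqrt{2\ell}$. We fix $y_0\in\HH_v$, and extend $|\cdot|:=|\cdot|_{y_0}$ to $\Lambda_\R$ so that $\widehat v$ is a unit vector orthogonal to $V$.

\begin{lem}\label{lem:nondiv}
There is an absolute constant $c_0>0$ with the following property. Let $E$ be $V$ or $\Lambda_\R$, let $M\subset E$ be a $\Gamma$-invariant lattice, and let $a\in\GL(E)$. Assume that $aW$ has covolume at least $1$ for every non-zero primitive sublattice $W\subset M$ whose span is $G$-invariant. Then, for $g$ in at least half of $G/\Gamma$, the lattice $agM$ has no non-zero vector shorter than $c_0$.
\end{lem}

\begin{proof}
We use the following case of \cite[Thm.~5.2]{KM}. Let $h:\R\to\GL(E)$ be polynomial of degree at most 2. Suppose that, for each non-zero primitive $W\subset M$, the covolume of $h(s)W$ is at least 1 somewhere on a given interval. Then, on at least half of that interval, $h(s)M$ has no non-zero vector shorter than an absolute constant $c_0$.

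Let $u_s$ be a non-trivial unipotent one-parameter subgroup of the simple group $G$. Its conjugates generate $G$. Suppose that the span of $W$ is not $G$-invariant. Then, for $g$ outside a proper analytic subset of $G$, the span of $gW$ is not $u_s$-invariant. For such $g$, the squared covolume of $au_sgW$ is a non-constant polynomial in $s$. For each $g$, only finitely many $agW$ have covolume less than 1. If the span of $W$ is $G$-invariant, the covolume of $au_sgW$ equals that of $aW$. Hence, for almost every $g$, the quoted result applies to $h(s)=au_sg$ on $[-S,S]$ for all large $S$. The flow $u_s$ is ergodic on $G/\Gamma$ by Moore's theorem, and the claim follows from Birkhoff's ergodic theorem.
\end{proof}

\begin{prop}\label{prop:lower}
If $\dv(v)\neq2\ell$ and $\delta$ is smaller than a suitable absolute constant, then $N_\Gamma\gg\vol(Y)\delta^{-\rho/2}$.
\end{prop}

\begin{proof}
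The lattice $\Lambda':=\Lambda/\sqrt{2\ell}$ has covolume $\sqrt\delta$. The $\widehat v$-coordinates of its elements form the group $\frac1k\Z$, where $k:=2\ell/\dv(v)\geq2$. We set
$$
\Sigma:=\{x\in V\mid\alpha\widehat v+x\in\Lambda'\text{ for some }\alpha\in[\tfrac14,\tfrac34]\}.
$$
By \eqref{eq:wall}, $x^\perp$ is a wall if $x\in\Sigma$ and $-\frac1{16}\leq\mpr{x^2}<0$.

Let $\eta\geq1$ be a large absolute constant, and set $r:=\eta^{\rho+2}\sqrt\delta$. We assume that $r\leq\frac14$. Let $b$ be the linear map which multiplies $y_0$ by $1/r$ and fixes $y_0^\perp$. We claim that, for $g$ in at least half of $G/\Gamma$, every point of $V$ is within distance $\frac1{100}$ of $bg\Sigma$. We apply Lemma \ref{lem:nondiv} with $a:=(\eta b)^{-1}$, and distinguish two cases.

Assume that $k\geq\eta$, and take $M:=(\Lambda')^*$. The non-zero $G$-invariant subspaces are $\R v$, $V$ and $\Lambda_\R$. Their intersections with $M$ have covolumes $k$, $\delta^{-1/2}$ and $\delta^{-1/2}$. After applying $a$, these become $k/\eta$, $\eta$ and $1$. So, for half of the $g$, the dual lattice $b^{-1}gM$ of $bg\Lambda'$ has minimum at least $c_0\eta$. By the transference theorem of the geometry of numbers, $bg\Lambda'$ has covering radius $O(1/\eta)$. We choose $\eta$ so that this is at most $\frac1{100}$. Approximating the points of $\frac12\widehat v+V$, we get the claim.

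Assume that $k<\eta$, and take $M:=(\Lambda'\cap V)^*$. The representation $V$ is irreducible, and $\Lambda'\cap V$ has covolume $k\sqrt\delta$. So $aM$ has covolume $\eta/k>1$. As before, $bg(\Lambda'\cap V)$ has covering radius at most $\frac1{100}$ for half of the $g$. Since $k\geq2$, the set $\Sigma$ contains a coset of $\Lambda'\cap V$, and the claim follows again.

Let $g$ be as in the claim, and let $\xi$ be a unit tangent vector at $y_0$. We choose $x\in g\Sigma$ with $|bx-\frac18(y_0+\xi)|\leq\frac1{100}$. Thus $x=r\lambda y_0+x'$, where $x'\perp y_0$ and both $|\lambda-\frac18|$ and $|x'-\frac18\xi|$ are at most $\frac1{100}$. Then
$$
-\tfrac1{16}\leq\mpr{x^2}<0,\qquad\mpr{x,y_0}>0,\qquad\mpr{x,y_0+2r\xi}<0.
$$
So every point at distance $\operatorname{artanh}2r$ from $g^{-1}y_0$ is separated from it by a wall. A chamber containing $g^{-1}y_0$ therefore has volume $O(r^\rho)=O(\delta^{\rho/2})$. The images of such chambers cover at least half of the volume of $Y$, which proves the proposition.
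\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
If $c_1$ is small, then $\Delta\leq c_1\ell^{\rho+2}$ implies that $\ell\geq3$ and that $\delta$ is small. Moreover $\vol(Y)\gg1$, since thick points exist. So Propositions \ref{prop:upper} and \ref{prop:lower} give $N_\Gamma\asymp\vol(Y)\delta^{-\rho/2}$. We conclude by \eqref{eq:compare} and Lemma \ref{lem:vol}. The last assertion is contained in Proposition \ref{prop:upper}.
\end{proof}

\section{Examples}\label{sect:example}

In (1) and (2), $X$ is principally polarized with $\NS(X)=\Z H$. We write $(a,b,c)$ for the form $ax^2+bxy+cy^2$.

\medskip
(1) Assume that $\ell\leq5$. Up to exchanging $a$ and $c$, the forms in $\cQ_\ell$ with $m(Q)\neq0$ are as follows.
$$
\begin{array}{c|l|l}
\ell&m(Q)=1&m(Q)=2\\\hline
2&(0,1,1)&\\
3&(0,1,2),\ (0,2,1)&\\
4&(0,1,3)&(0,3,1)\\
5&(0,1,4),\ (0,2,3)&(0,4,1),\ (1,3,1)
\end{array}
$$
Continuing the computation, we get the following values. The first three columns recover the numbers found by Mukai and by Yanagida and Yoshioka.
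$$
\begin{array}{c|ccccccccccc}
\ell&2&3&4&5&6&7&8&9&10&11&12\\\hline
S_\ell&2&4&6&10&12&20&16&40&36&40&36\\
R_\ell&1&0&0&1&0&0&0&0&2&0&0\\
I_\ell&1&1&2&3&3&5&4&11&10&10&9
\end{array}
$$
For $\ell\geq4$, the form $Q=(0,\ell-1,1)$ represents 1 and has $D_Q>4$. So $\Xi_1(Q)$ contains two different elements $\pm\xi$, and $S_\ell\geq6$. Hence Mukai's statement that all $M_H(v)$ are isomorphic to $X\times\Hilb^\ell(X)$ fails for every $\ell\geq4$.

\medskip
(2) Assume that $\ell=2^{2j+1}$. The next result completes Theorem \ref{thm:main} (1).

\begin{prop}
For large $j$, we have $I(1-\ell\varrho_X)=I_\ell\gg\ell^2/(\log\ell)^5$.
\end{prop}

\begin{proof}
Since $\ell$ is even, a primitive $v$ corresponds to a primitive form of discriminant $8\cdot4^j$. We have $(1+\sqrt2)^i\in\Z[2^j\sqrt2]$ exactly when $2^j\mid i$. So this order has class number one, by the class number formula for orders. Hence every $v$ is equivalent to $1-\ell\varrho_X$, and $I(1-\ell\varrho_X)=I_\ell\geq S_\ell/4$.

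We set $\tau:=(\log\ell)^{-2}$. There are $\gg\tau^2\ell^2/\log\ell$ primes $D\equiv1\pmod8$ with $D\leq\tau^2\ell^2$. For each of them, we can choose $0<k\leq\ell$ with $k^2\equiv D\pmod{4\ell}$. At most $\tau\ell(\tau^2\ell+1)$ of the primes have $k\leq\tau\ell$, which is a negligible proportion. For the others, $a:=(k^2-D)/4\ell$ is non-negative. Then $Q:=(a,k-2a,\ell-k+a)$ lies in $\cQ_\ell$ and has $D_Q=D$. The value $Q(1,1)=\ell$ is a non-zero square modulo $D$, so $m(Q)\geq1$.
\end{proof}

(3) Let $X=E\times E'$ be a product of elliptic curves, chosen as follows.
\begin{itemize}
\item For $\rho=2$, the curves are not isogenous.
\item For $\rho=3$, they have no complex multiplication and are related by a cyclic isogeny of degree $\ell$.
\item For $\rho=4$, $E=\mathbb C/\Z[\sqrt{-1}]$ and $E'=\mathbb C/\Z[\ell\sqrt{-1}]$.
\end{itemize}
Then $\NS(X)$ is the orthogonal sum of the unimodular hyperbolic plane and $\rho-2$ copies of $\mpr{-2\ell}$. Let $v=1-\ell\varrho_X$. We have $\dv(v)=1$, $\Delta=(2\ell)^{\rho-2}$ and $P=\NS(X)\oplus\mpr{-2\ell}$. For large $\ell$, Theorem \ref{thm:order} gives
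$$
I(v)\asymp N(v)\asymp\ell^{\rho(\rho+3)/2}\prod_{p\mid\ell}\Bigl(1+\frac1p\Bigr).
$$
If $\ell$ is the product of all primes up to some bound, the last factor is $\asymp\log\log\ell$ by Mertens' theorem. This completes the proof of Theorem \ref{thm:main} (2).

\end{document}
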